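\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmAlph}{Theorem}
\renewcommand{\thethmAlph}{\Alph{thmAlph}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Proj}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fn}{\mathfrak n}
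\newcommand{\fp}{\mathfrak p}
\newcommand{\fA}{\mathfrak A}
\newcommand{\Nm}{\mathrm N}
\newcommand{\e}{\mathbf e}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\trd}{trd}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}

\title{Elements of small height and the span of restricted Hecke--Eisenstein series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hecke attached Eisenstein series to every totally real field $F$ of degree $d$. Restricting the series of even weight $k$ to the diagonal gives a modular form of weight $dk$ for $\SL_2(\Z)$. We prove that for all $d\ge3$ and all even $k\ge2$, these restrictions span the whole space of such forms as $F$ varies. We deduce the same for the weight one series of unramified CM extensions whenever $4\mid d$; in the other degrees those series vanish. This solves Yang's spanning problem at level one. The main tool is a gap principle for heights in a field defined by a binary form. We also give a counterexample to a spanning conjecture of Bogo--Li for a fixed field.
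\end{abstract}

\tableofcontents

\section{Introduction}

Let $F$ be a totally real number field of degree $d$, with ring of integers $\cO_F$, different $\fd_F$ and discriminant $D_F$. Let $K$ be a totally imaginary quadratic extension of $F$ that is unramified at all finite places. We call $K/F$ an \emph{unramified CM extension}. For an ideal $\fn$ of $\cO_F$, let $\rho_K(\fn)$ be the number of integral ideals of $K$ with relative norm $\fn$. We write $\e(z)=e^{2\pi iz}$ and $q=\e(\tau)$, and $\nu\succ0$ if $\nu$ is totally positive. The space of modular forms of weight $w$ for $\SL_2(\Z)$ is denoted by $M_w$, and its cuspidal subspace by $S_w$. There is a unique constant $c_K$ such that
\begin{equation}\label{eq:fK}
f_K(\tau)=c_K+\sum_{\nu\in\fd_F^{-1},\ \nu\succ0}\rho_K(\nu\fd_F)\,q^{\Tr\nu}
\end{equation}
lies in $M_d$. This is the diagonal restriction of Hecke's Eisenstein series of weight one \cite{Hecke}. It is zero unless $4\mid d$ (Lemma~\ref{lem:theta}).

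The weight of $f_K$ depends only on the degree of $F$. So infinitely many fields give rise to elements of one finite-dimensional space. Yang \cite{Yang} studied these series, together with versions of higher level, and raised the problem of whether such families span; see \cite[Section~1.4]{KP} for an account of his conjectures. We solve this problem at level one.

\begin{thmAlph}\label{thmA}
Let $d$ be a positive multiple of $4$. As $K/F$ runs through the unramified CM extensions with $[F:\Q]=d$, the forms $f_K$ span $M_d$.
\end{thmAlph}

We know of no earlier spanning result of this kind that covers infinitely many degrees. The next subsection explains how Theorem~\ref{thmA} reduces to a statement in even weight, which is our main result (Theorem~\ref{thmB}).

\subsection{Eisenstein series of even weight}

Let $d\ge2$, let $k\ge2$ be even and put $\sigma_s(\fn)=\sum_{\fa\mid\fn}\Nm\fa^s$. The diagonal restriction of the Hecke--Eisenstein series of weight $k$ is
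\begin{equation}\label{eq:EFk}
E_{F,k}(\tau)=1+\frac{2^d}{\zeta_F(1-k)}\sum_{\nu\in\fd_F^{-1},\ \nu\succ0}\sigma_{k-1}(\nu\fd_F)\,q^{\Tr\nu}.
\end{equation}
It lies in $M_{dk}$ \cite{Siegel}.

\begin{thmAlph}\label{thmB}
Let $d\ge3$ and let $k\ge2$ be even. As $F$ runs through the totally real fields of degree $d$, the forms $E_{F,k}$ span $M_{dk}$.
\end{thmAlph}

For a totally real field $F_0$ of even degree, we show that $E_{F_0,2}$ is a limit of linear combinations of forms $f_K$, with $K$ biquadratic over $F_0$. Hence Theorem~\ref{thmA} follows from the case $k=2$ of Theorem~\ref{thmB}. This is also the hardest case, because the Eisenstein series then fails to converge absolutely.

\subsection{Connection to other work}

\subsubsection{Real quadratic fields and central $L$-values}

For $d=2$, spanning is governed by $L$-functions. By Kohnen--Zagier \cite{KZ81,KZ84}, $E_{F,k}$ is then orthogonal to every cuspidal eigenform whose central $L$-value vanishes. Li \cite{Li} and Keaton--Pitale \cite{KP} found a similar obstruction for Yang's series over real quadratic fields. Theorem~\ref{thmB} shows that no obstruction remains when $d\ge3$. We make no claim for $d=2$, and we do not treat higher level.

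\begin{question}
Does the analogue of Theorem~\ref{thmA} hold at every fixed level once $d$ is large, subject to the conditions needed for the series to be non-zero?
\end{question}

\subsubsection{Siegel's formula}

Let $s_m(F)$ be the coefficient of $q^m$ in $2^{-d}\zeta_F(1-k)E_{F,k}$ and let $r=\dim M_{dk}$. Siegel \cite{Siegel} expressed $\zeta_F(1-k)$ as a linear combination of $s_1(F),\dots,s_r(F)$ whose coefficients depend only on $d$ and $k$. The first $r$ Fourier coefficients give an isomorphism $M_{dk}\cong\mathbb C^r$. So Theorem~\ref{thmB} implies that every such formula has to reach at least as far as $s_r(F)$.

\begin{corollary}
For $d\ge3$, the functions $\zeta_F(1-k),s_1(F),\dots,s_{r-1}(F)$ on the set of totally real fields of degree $d$ are linearly independent.
\end{corollary}

\subsubsection{The Bogo--Li conjecture}

Bogo--Li \cite{BL} fix the field $F$ and consider theta series of totally positive $\cO_F$-lattices that are even and unimodular over $\Z$. They conjecture that the restrictions of these series span $M_w$ whenever $w$ is divisible by $4d/\gcd(2,d)$ \cite[Conjecture~1]{BL}, and they prove this for $d=2,3$. By the Siegel--Weil formula, the span of these restrictions contains $E_{F,w/d}$ \cite[Section~2]{BL}. So Theorem~\ref{thmB} proves the statement for all $d\geq 3$ if $F$ is allowed to vary. For a fixed field the conjecture is false, as we show in Appendix~\ref{sec:counter}.

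\subsection{Elements of small height}

For $\beta\in F$, let $Q_\beta\in\Z[X]$ be the primitive multiple of its characteristic polynomial, and let $H(\beta)$ be its height relative to $F$. Put $Q_\infty=1$. Formally,
\[
E_{F,k}(\tau)=\sum_{\beta\in\Proj^1(F)}Q_\beta(\tau)^{-k},\qquad\text{with }|Q_\beta(\tau)|\asymp H(\beta).
\]
The rational points contribute the elliptic Eisenstein series $E_{dk}$. The cuspidal part of $E_{F,k}$ should therefore be governed by the irrational elements of least height. We work with fields in which these elements can be identified.

An integral binary form $Q$ of degree $d\ge3$ is called \emph{good} if
\begin{itemize}
\item it is primitive and irreducible;
\item the field $F=\Q(\alpha)$ generated by a root $\alpha$ of $Q(X,1)$ has no subfields besides $\Q$ and $F$;
\item the order $R_Q$ attached to $Q$ (Section~\ref{sec:orders}) is equal to $\cO_F$.
\end{itemize}
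We call $\beta\in F\setminus\Q$ \emph{remote} if it does not lie in the orbit $\PGL_2(\Q)\,\alpha$. Let $N(T)$ be the number of remote elements of height at most $T$. Our main technical result is the following.

\begin{thmAlph}\label{thmC}
Let $\cU$ be a compact set of real binary forms of degree $d$, each with non-zero leading coefficient and $d$ distinct real roots. Let $Q$ be a good form and $h\ge1$ a real number with $Q/h\in\cU$. Let $L\ge1$ and $T=h^2L$.
\begin{enumerate}
\item If $d=3$, there are no remote elements. If $d\ge4$, every remote element has height $\gg h^2$.
\item If $d\ge5$, then $N(T)\ll L^{3d}$.
\item If $d\ge4$, then $N(T)\ll T^{2+\varepsilon}\bigl(h^{1-d}+h^{-2}L^{-1/d}\bigr)$ for every $\varepsilon>0$.
\end{enumerate}
The implied constants depend only on $\cU$ and $\varepsilon$.
\end{thmAlph}

Since $H(\alpha)\asymp h$, this separates the orbit of $\alpha$ from the other irrational elements of $F$. The orbit contributes a Poincar\'e series, and the resulting series turn out to span $S_{dk}$.

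\subsubsection{Comparison with related works}

The expansion over $\Proj^1(F)$ goes back to Hecke. Bogo--Li \cite{BL} use it, together with binary cubic forms, to bound the cuspidal part of $E_{F,k}$ from above when $d=3$. We need its asymptotic behaviour in every degree.

The existence of good forms rests on a theorem of Bhargava--Shankar--Wang \cite{BSW}. Arango-Pi\~neros et al.\ \cite{AP} count fields by their smallest defining polynomial. They show that, outside a set of density zero, binary forms of bounded height that are inequivalent over $\Q$ define different fields. Theorem~\ref{thmC} applies to each individual good form and gives a gap of polynomial size. Schmidt's bound \cite{Schmidt} gives $N(T)\ll T^2$ for all fields of degree $d$. For $k=2$ we have to improve on it by more than a factor $h^2$.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} recalls facts about heights and binary forms and makes the expansion over $\Proj^1(F)$ precise. In Section~\ref{sec:fields} we construct good forms and estimate the orbit of a root. Theorems~\ref{thmC}, \ref{thmB} and \ref{thmA} are proved in Sections~\ref{sec:C}, \ref{sec:B} and \ref{sec:A}. The appendix contains the counterexample to the Bogo--Li conjecture.

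\paragraph{Reading guide.} Section~\ref{sec:A} uses only the statement of Theorem~\ref{thmB}. Section~\ref{sec:B} uses only the statement of Theorem~\ref{thmC}, and not its proof. The appendix can be read on its own.

\section{Preliminaries}\label{sec:prelim}

We write $\beta_1,\dots,\beta_d$ for the real embeddings of $\beta\in F$, and $\|\cdot\|$ for the maximum norm on vectors, matrices and polynomials. Implied constants may depend on $d$, $k$, $\varepsilon$ and a fixed point $\tau$ of the upper half plane. Before Section~\ref{sec:A}, they never depend on $F$.

\subsection{Heights}

The denominator of $\beta\in F$ is the ideal $\fb_\beta=\{x\in\cO_F\mid x\beta\in\cO_F\}$. By Gauss's lemma,
\[
Q_\beta(X)=\Nm\fb_\beta\prod_{i}(X-\beta_i)
\]
is a primitive integral polynomial. The height of $\beta$ is the Mahler measure of $Q_\beta$,
\[
H(\beta)=\Nm\fb_\beta\prod_i\max(1,|\beta_i|).
\]
We have $|Q_\beta(\tau)|\asymp H(\beta)$. For $\xi,\eta\in F^\times$, the product formula gives
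\begin{equation}\label{eq:heightratio}
H(\xi/\eta)=\Nm(\xi\cO_F+\eta\cO_F)^{-1}\prod_i\max(|\xi_i|,|\eta_i|).
\end{equation}
The Mahler measure is multiplicative. On polynomials of bounded degree it is comparable to $\|\cdot\|$.

We use two elementary bounds. First, $\cO_F$ has $\ll X^{1+\varepsilon}$ ideals of norm at most $X$, and $\zeta_F(s)\le\zeta(s)^d$ for $s>1$. Second, let $\fb$ be an integral ideal. Distinct points of $\fb^{-1}\subset\R^d$ are at distance at least $\Nm\fb^{-1/d}$, so
\begin{equation}\label{eq:cube}
\text{every unit cube contains $\ll\Nm\fb$ points of $\fb^{-1}$.}
\end{equation}

\subsection{Binary forms and their orders}\label{sec:orders}

Let $Q=a_0X^d+a_1X^{d-1}Y+\dots+a_dY^d$ be an irreducible integral form. We write $Q(X)=Q(X,1)$. Let $\alpha$ be a root and put
\[
\frac{Q(X)}{X-\alpha}=\sum_{j=0}^{d-1}b_jX^j.
\]
The $b_j$ are algebraic integers by Gauss's lemma, and $b_{d-1}=a_0$. The module $R_Q=\Z+\sum_j\Z b_j$ is an order in $\Q(\alpha)$ with the same discriminant as $Q$. Up to isomorphism it depends only on the $\GL_2(\Z)$-class of $Q$ \cite{BM,Wood}.

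\begin{lemma}\label{lem:order}
Suppose that $R_Q=\cO_F$.
\begin{enumerate}
\item For $0\le i\le d-2$, the element $\delta_i=\alpha^i/Q'(\alpha)$ lies in $\fd_F^{-1}$ and has trace zero.
\item There is no prime $p$ with $p^2\mid a_0$ and $p\mid a_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Euler's formula for the dual basis of $1,\alpha,\dots,\alpha^{d-1}$, the trace of $\delta_ib_j$ is $1$ if $i=j$ and $0$ otherwise. Taking $j=d-1$ shows that $\Tr\delta_i=0$. The first claim follows.

The element $a_0\alpha$ is a root of $X^d+\sum_{i\ge1}a_0^{i-1}a_iX^{d-i}$. If $p^2\mid a_0$ and $p\mid a_1$, then $p^i\mid a_0^{i-1}a_i$ for all $i\geq 1$, so $a_0\alpha/p$ is integral. But $a_0\alpha=b_{d-2}-a_1$ belongs to a $\Z$-basis of $R_Q$. This contradicts $R_Q=\cO_F$.
\end{proof}

Whether $R_Q$ is maximal at a prime $p$ depends only on $Q$ modulo $p^2$. Let $\lambda_p$ be the proportion of residue classes for which it is.

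\begin{theorem}[{\cite[Theorem~2 and Appendix]{BSW}}]\label{thm:BSW}
Let $d\ge3$ and order the integral binary forms of degree $d$ by $\|Q\|$. The irreducible forms for which $R_Q$ is a maximal order have density $\prod_p\lambda_p=\zeta(2)^{-1}\zeta(3)^{-1}$.
\end{theorem}

\subsection{The expansion over $\Proj^1(F)$}

For $k=2$, the sum over $\Proj^1(F)$ does not converge absolutely. We use a truncation that is valid for all even $k\ge2$. For $Z\ge1$, let
\[
\mathcal B_Z=\{\infty\}\cup\{\beta\in F\mid \Nm\fb_\beta\le Z\text{ and }H(\beta)\le Z^4\}.
\]
This finite set contains all elements of height at most $Z$.

\begin{lemma}\label{lem:truncation}
We have $E_{F,k}(\tau)=\sum_{\beta\in\mathcal B_Z}Q_\beta(\tau)^{-k}+O\bigl(D_F^3Z^{-1/2}\bigr)$.
\end{lemma}

\begin{proof}
Put $C=\bigl((2\pi i)^k/(k-1)!\bigr)^d$. For an integral ideal $\fa$, Poisson summation gives
\[
S(\fa):=\sum_{\beta\in\fa^{-1}}\prod_i(\tau-\beta_i)^{-k}
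=\frac{C\,\Nm\fa}{\sqrt{D_F}}\sum_{\nu\in\fa\fd_F^{-1},\ \nu\succ0}\Nm(\nu)^{k-1}q^{\Tr\nu}.
\]
Both sums converge absolutely. The functional equation of $\zeta_F$ says that $2^d/\zeta_F(1-k)=CD_F^{1/2-k}/\zeta_F(k)$. Comparing with \eqref{eq:EFk}, we obtain
\[
\sum_\fa\Nm\fa^{-k}S(\fa)=\zeta_F(k)\bigl(E_{F,k}(\tau)-1\bigr).
\]
By \eqref{eq:cube}, there are $\ll m^dD_F$ totally positive $\nu\in\fd_F^{-1}$ of trace $m$. Each of them satisfies $\Nm(\nu)\le m^d$ and $\sigma_1(\nu\fd_F)\le\Nm(\nu\fd_F)^2\le m^{2d}D_F^2$. Hence $\sum_\fa|S(\fa)|\ll D_F^3$.

Let $S^*(\fb)$ be the part of $S(\fb)$ that comes from those $\beta$ with $\fb_\beta=\fb$. Then $S(\fa)=\sum_{\fb\mid\fa}S^*(\fb)$. M\"obius inversion gives $S^*(\fb)\ll D_F^3$ and
\[
E_{F,k}(\tau)-1=\sum_\fb\Nm\fb^{-k}S^*(\fb)=\sum_{\Nm\fb_\beta\le Z}Q_\beta(\tau)^{-k}+O\bigl(D_F^3Z^{-1/2}\bigr).
\]
It remains to discard the terms with $H(\beta)>Z^4$. For these, $H(\beta)^{-k}\le Z^{-2}H(\beta)^{-3/2}$. By \eqref{eq:cube}, they contribute
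\[
\ll Z^{-2}\sum_{\Nm\fb\le Z}\Nm\fb^{-3/2}\cdot\Nm\fb\ll Z^{-1}.\qedhere
\]
\end{proof}

\section{Good forms and the orbit of a root}\label{sec:fields}

\subsection{Existence of good forms}

\begin{lemma}\label{lem:existence}
Let $P$ be a non-zero real binary form of degree $d\ge3$. There are good forms $Q_j$ and real numbers $h_j\to\infty$ such that $Q_j/h_j\to P$ and $Q_j$ is irreducible modulo every prime $p\le j$.
\end{lemma}

\begin{proof}
Fix $j$ and an open circular cone around $P$. For $Y\ge j$, consider the integral forms in this cone that are irreducible modulo all $p\le j$ and whose order is maximal at all $p\le Y$. Irreducibility modulo $p$ implies maximality at $p$, and $\prod_p\lambda_p>0$. So by the Chinese remainder theorem, the density of these forms has a positive lower bound that is independent of $Y$.

By Theorem~\ref{thm:BSW}, the forms whose order is maximal at all $p\le Y$ but is not maximal have a density that tends to $0$ as $Y\to\infty$. By Hilbert's irreducibility theorem, a set of forms of density one has Galois group $S_d$. A form with maximal order is primitive. Hence the cone contains infinitely many good forms that are irreducible modulo all $p\le j$. Now let the cone shrink as $j\to\infty$.
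\end{proof}

\subsection{The orbit of a root}

From now until the end of Section~\ref{sec:C}, we assume that
\begin{equation*}
Q\text{ is good},\quad h\ge1\quad\text{and}\quad Q/h\in\cU,\tag{Standing assumption}
\end{equation*}
with $\cU$ as in Theorem~\ref{thmC}. Implied constants may depend on $\cU$. The roots $\alpha_i$ are bounded and bounded away from each other, and $|a_0|\asymp h$. In particular,
\begin{equation}\label{eq:sizes}
D_F\asymp h^{2d-2}\qquad\text{and}\qquad\|\delta_i\|\ll h^{-1}\quad(0\le i\le d-2).
\end{equation}

Let $\cG$ be the set of primitive integral $2\times2$ matrices of non-zero determinant, taken up to sign. It maps bijectively to $\PGL_2(\Q)$. As $d\ge3$, the map $\gamma\mapsto\beta=\gamma^{-1}\alpha$ is a bijection from $\cG$ to the orbit of $\alpha$. The form $Q\circ\gamma$ has $\beta$ as a root, so
\begin{equation}\label{eq:content}
(Q\circ\gamma)(X)=\pm c_Q(\gamma)\,Q_\beta(X),
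\end{equation}
where $c_Q(\gamma)$ is the content of $Q\circ\gamma$.

\begin{lemma}\label{lem:orbit}
Let $\gamma\in\cG$ and $\beta=\gamma^{-1}\alpha$.
\begin{enumerate}
\item For every $P\in\cU$, we have $|(P\circ\gamma)(\tau)|\gg\|\gamma\|^{d-2}|\det\gamma|$.
\item The content $c_Q(\gamma)$ divides $\det\gamma$. It is $1$ if $Q$ is irreducible modulo all primes dividing $\det\gamma$.
\item We have $|Q_\beta(\tau)|\gg h\|\gamma\|^{d-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_d$ be the roots of $P$ and put $z_i=(1,-x_i)\,\gamma\binom\tau1$. Then $|(P\circ\gamma)(\tau)|\asymp\prod_i|z_i|$. For $i\ne j$,
\[
\max(|z_i|,|z_j|)\gg\|\gamma\|\qquad\text{and}\qquad
|z_iz_j|\ge|\operatorname{Im}(z_i\bar z_j)|=|x_i-x_j|\,|\det\gamma|\operatorname{Im}\tau.
\]
We apply the second bound to the two smallest factors and the first bound to the others. This proves the first claim.

For the second claim, write $\gamma=g\operatorname{diag}(1,n)\,g'$ with $g,g'\in\GL_2(\Z)$ and $n=|\det\gamma|$. The form $Q\circ g$ is again good, so we may assume that $\gamma=\operatorname{diag}(1,n)$. The content of $Q(X,nY)$ divides $a_0$, $na_1$ and $n^d$. Let $p\mid n$. By Lemma~\ref{lem:order}, either $p\nmid a_1$ or $p^2\nmid a_0$. In both cases $v_p(c_Q(\gamma))\le v_p(n)$. If $Q$ is irreducible modulo $p$, then $p\nmid a_0$, so $p\nmid c_Q(\gamma)$.

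The third claim follows from the first two and \eqref{eq:content}.
\end{proof}

\section{Theorem C: Counting remote elements}\label{sec:C}

\subsection{The gap principle}

\begin{proof}[Proof of Theorem~\ref{thmC}, Items 1 and 2]
Let $\beta\in F\setminus\Q$. As $Q$ is good, $\beta$ generates $F$, so $Q_\beta$ is irreducible. For $0\le i\le d-2$, define
\[
g_i(X)=\Tr\Bigl(\delta_i\,\frac{Q_\beta(X)}{X-\beta}\Bigr),
\]
where the trace is applied to each coefficient. The coefficients of $Q_\beta(X)/(X-\beta)$ are algebraic integers, all their conjugates are $\ll H(\beta)$, and the leading one is rational. So Lemma~\ref{lem:order} and \eqref{eq:sizes} give
\[
g_i\in\Z[X],\qquad\deg g_i\le d-2,\qquad\|g_i\|\ll H(\beta)/h.
\]
When we evaluate at $\beta$, only one term of the trace survives. Thus $g_i(\beta)=\delta_iQ_\beta'(\beta)$, and
\begin{equation}\label{eq:gi}
g_i(\beta)=\alpha^ig_0(\beta)\ne0.
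\end{equation}
For $0\le i,j\le d-3$, the polynomial $g_ig_{j+1}-g_{i+1}g_j$ therefore vanishes at $\beta$. By Gauss's lemma and the multiplicativity of the Mahler measure,
\begin{equation}\label{eq:uij}
g_ig_{j+1}-g_{i+1}g_j=Q_\beta u_{ij},\qquad u_{ij}\in\Z[X],\quad\deg u_{ij}\le d-4,\quad\|u_{ij}\|\ll H(\beta)/h^2.
\end{equation}

Suppose that $u_{0j}=0$ for all $1\le j\le d-3$. This condition is empty if $d=3$. Let $\phi=g_1/g_0\in\Q(X)$. Then $g_{d-2}/g_0=\phi^{d-2}$. The left hand side is a rational function of degree at most $d-2$, so $\phi$ has degree at most $1$. As $\phi(\beta)=\alpha$ is irrational, $\phi$ is not constant. Hence $\phi\in\PGL_2(\Q)$ and $\beta$ is not remote.

So if $\beta$ is remote, then $d\ge4$ and $u_{0j}\ne0$ for some $j$. Now \eqref{eq:uij} gives $H(\beta)\gg h^2$, which proves Item~1.

Assume in addition that $d\ge5$ and $H(\beta)\le T$. Choose $l\in\{1,\dots,d-3\}$ with $l\ne j$. The $2\times2$ minors in \eqref{eq:uij} satisfy the relation
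\[
u_{0j}g_l-u_{0l}g_j+u_{jl}g_0=0.
\]
By \eqref{eq:gi}, it follows that $\beta$ is a root of
\[
\alpha^lu_{0j}(X)-\alpha^ju_{0l}(X)+u_{jl}(X)\in F[X].
\]
This polynomial is non-zero, because $u_{0j}\ne0$ and $1,\alpha^j,\alpha^l$ are linearly independent over $\Q$. So $j$, $l$ and the triple $(u_{0j},u_{0l},u_{jl})$ determine $\beta$ up to at most $d-4$ choices. By \eqref{eq:uij}, there are $\ll L^{3(d-3)}$ such triples. This proves Item~2.
\end{proof}

\subsection{Averaging over ideal lattices}

To prove Item~3, we write elements of $F$ as ratios of two short vectors in an ideal lattice. We then average over the Arakelov class group, using Hecke's unfolding of the integral over the units.

Let $\fc$ run through representatives of the ideal classes of $F$. For each $\fc$, consider the set of $u\in\R_{>0}^d$ with $\prod_iu_i=\Nm\fc^{-1}$, equipped with the measure $\prod_{i<d}du_i/u_i$. The group $\cO_F^\times$ acts on this set through absolute values, with kernel $\{\pm1\}$. Let $\Omega$ be the disjoint union of the quotients.

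A point of $\Omega$ determines a lattice $\Lambda=u\fc\subset\R^d$ of covolume $\sqrt{D_F}$, up to sign changes of the coordinates. Its successive minima with respect to $\|\cdot\|$ satisfy $1\le\mu_1\le\dots\le\mu_d$. Put
\[
r_\Lambda(X)=\#\{x\in\Lambda\setminus\{0\}\mid\|x\|^d\le X\}.
\]

\begin{lemma}\label{lem:unfold}
For $X,T\ge1$, we have $\int_\Omega r_\Lambda(X)\ll X^{1+\varepsilon}$ and $N(T)\ll\int_\Omega r_\Lambda(2T)^2$.
\end{lemma}

\begin{proof}
For $0<a\le X$, the set of $v\in\R_{>0}^d$ with $\prod_iv_i=a$ and $\|v\|^d\le X$ has measure $\log^{d-1}(X/a)/(d-1)!$.

The map $(\fc,\xi)\mapsto\xi\fc^{-1}$ identifies the non-zero elements $\xi\in\fc$, taken up to units, with the non-zero integral ideals. Unfolding gives
\[
\int_\Omega r_\Lambda(X)=\frac2{(d-1)!}\sum_{\Nm\fa\le X}\log^{d-1}(X/\Nm\fa)\ll X^{1+\varepsilon}.
\]

Every $\beta\in F^\times$ can be written as $\xi/\eta$, where $\xi\cO_F+\eta\cO_F$ is one of the representatives $\fc$. Different $\beta$ give different orbits of pairs $(\xi,\eta)$ under the units. We apply the first sentence of the proof to $v_i=u_i\max(|\xi_i|,|\eta_i|)$. By \eqref{eq:heightratio}, we have $\prod_iv_i=H(\beta)$. So if $H(\beta)\le T$, the orbit of $(\xi,\eta)$ contributes at least $(\log2)^{d-1}/(d-1)!$ to $\int_\Omega r_\Lambda(2T)^2$.
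\end{proof}

\begin{lemma}\label{lem:third}
If $d\ge4$, then $\mu_3^d\gg h^2$ at every point of $\Omega$.
\end{lemma}

\begin{proof}
Choose $\Q$-linearly independent $\xi,\eta,\eta'\in\fc$ whose images in $\Lambda$ have norm at most $\mu_3$. The elements $\eta/\xi$, $\eta'/\xi$ and $(\eta+\eta')/\xi$ are irrational. By \eqref{eq:heightratio}, they have height at most $(2\mu_3)^d$. By Item~1 of Theorem~\ref{thmC}, it suffices to show that one of them is remote.

If none is, they are equal to $\phi_1(\alpha)$, $\phi_2(\alpha)$ and $\phi_3(\alpha)$ for some $\phi_i\in\PGL_2(\Q)$. The numerator of $\phi_1+\phi_2-\phi_3$ has degree at most $3$ and vanishes at $\alpha$. As $d\ge4$, we get $\phi_1+\phi_2=\phi_3$. Since $\phi_3$ has only one pole on $\Proj^1$, the functions $\phi_1$ and $\phi_2$ have the same pole. Then $1,\phi_1,\phi_2$ are linearly dependent over $\Q$, and hence so are $\xi,\eta,\eta'$. This is a contradiction.
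\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}, Item 3]
Write $r=r_\Lambda(2T)$. The standard bound for lattice points in terms of successive minima is
\[
r\ll\prod_{i=1}^d\max\bigl(1,T^{1/d}/\mu_i\bigr).
\]
By Lemma~\ref{lem:unfold}, it suffices to estimate $\int_\Omega r^2$. We split $\Omega$ into three parts.

\emph{The part where $\mu_d^d\le T$.} Minkowski's second theorem and \eqref{eq:sizes} give $r\ll T/\sqrt{D_F}\ll Th^{1-d}$. As $\int_\Omega r\ll T^{1+\varepsilon}$, this part contributes $\ll T^{2+\varepsilon}h^{1-d}$.

On the rest of $\Omega$, the factor with $i=d$ is $1$. By Lemma~\ref{lem:third}, each factor with $3\le i\le d-1$ is $\ll L^{1/d}$. With $m=\min(\mu_1^d,h^2)$, we obtain
\begin{equation}\label{eq:rbound}
r\ll(T/m)^{2/d}L^{(d-3)/d}=(h^2/m)^{2/d}L^{1-1/d}.
\end{equation}

\emph{The part where $\mu_d^d>T$ and $\mu_1^d\ge h^2$.} Here $r\ll L^{1-1/d}$. So the contribution is
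\[
\ll T^{1+\varepsilon}L^{1-1/d}=T^{2+\varepsilon}h^{-2}L^{-1/d}.
\]

\emph{The part where $\mu_d^d>T$ and $\mu_1^d<h^2$.} Let $M\le h^2$ be a power of $2$. By Lemma~\ref{lem:unfold}, the set where $M\le\mu_1^d<2M$ has measure $\ll M^{1+\varepsilon}$. By \eqref{eq:rbound} and since $d\ge4$, it contributes
\[
\ll M^{1+\varepsilon}(h^2/M)^{4/d}L^{2-2/d}\le T^\varepsilon h^2L^{2-2/d}\le T^{2+\varepsilon}h^{-2}L^{-1/d}.
\]
There are $O(\log2T)$ values of $M$. This completes the proof.
\end{proof}

\section{Theorem B: Spanning in even weight}\label{sec:B}

Let $w=dk$ and let $W\subseteq M_w$ be the span of the forms $E_{F,k}$ with $[F:\Q]=d$. As $W$ is a finite-dimensional space of functions, it is closed under pointwise limits.

\subsection{Small cases}

If $w<12$, then $\dim M_w=1$ and there is nothing to prove.

Let $(d,k)=(3,4)$. As $\dim M_{12}=2$, it suffices to find two cubic fields for which the coefficients of $q$ in $E_{F,4}$ differ. We take the cyclic cubic fields of conductor $7$ and $9$. Their zeta values, which are products of generalised Bernoulli numbers, are listed below.
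\[
\begin{array}{c|ccc}
D_F&\zeta_F(-1)&\zeta_F(-3)&\text{coefficient of $q$ in }E_{F,4}\\\hline
49&-1/21&79/210&5040/79\\
81&-1/9&199/90&22320/199
\end{array}
\]
To obtain the last column, note that a totally positive $\nu\in\fd_F^{-1}$ of trace $1$ has $\Nm(\nu\fd_F)\le D_F/27$, with equality only for $\nu=1/3$. Neither field has an ideal of norm $2$. So $\nu\fd_F=\cO_F$, except for $\nu=1/3$ in the second field, where the norm is $3$. The identity $E_{F,2}=E_6=1-504q-\cdots$ shows that in both fields exactly three $\nu$ satisfy $\nu\fd_F=\cO_F$. The sums $\sum_{\Tr\nu=1}\sigma_3(\nu\fd_F)$ are therefore $3$ and $31$, which gives the last column.

In all remaining cases, we have
\begin{equation*}
d\ge3,\quad w\ge12\quad\text{and}\quad(d-2)k>4.\tag{Standing assumption}
\end{equation*}
In particular, $d\ge6$ if $k=2$, and the sum $\sum_{\gamma\in\cG}\|\gamma\|^{-(d-2)k}$ converges.

\subsection{The asymptotic behaviour of the cuspidal part}

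For a tuple $\mathbf x=(x_1,\dots,x_d)$ of distinct real numbers, let $P_{\mathbf x}=\prod_i(X-x_iY)$. Let $j(\gamma,\tau)$ denote the second coordinate of $\gamma\binom\tau1$. Define
\[
\Phi_{\mathbf x}(\tau)=\sum_{\gamma\in\cG}(P_{\mathbf x}\circ\gamma)(\tau)^{-k}
=\sum_{\gamma\in\cG}j(\gamma,\tau)^{-w}\prod_i(\gamma\tau-x_i)^{-k}.
\]
By Item~1 of Lemma~\ref{lem:orbit}, this series converges absolutely and locally uniformly in $\mathbf x$.

\begin{proposition}\label{prop:limit}
Let $Q_j$ and $h_j$ be as in Lemma~\ref{lem:existence} for $P=P_{\mathbf x}$, and let $F_j$ be the field defined by $Q_j$. Then $F_j$ is totally real for large $j$, and
\[
h_j^k\bigl(E_{F_j,k}(\tau)-E_w(\tau)\bigr)\longrightarrow\Phi_{\mathbf x}(\tau).
\]
In particular, $E_w$ and $\Phi_{\mathbf x}$ lie in $W$.
\end{proposition}

\begin{proof}
Let $\cU$ be a small compact neighbourhood of $P_{\mathbf x}$. It contains $Q_j/h_j$ for large $j$, and then $F_j$ is totally real. We drop the index $j$ and apply Lemma~\ref{lem:truncation} with $Z=h^{12d+2k+2}$. By \eqref{eq:sizes}, the error term is $O(h^{-k-1})$. The set $\mathcal B_Z$ consists of three kinds of elements.

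\emph{Rational points.} If $\beta=a/c$ in lowest terms, then $Q_\beta=\pm(cX-a)^d$ and $H(\beta)=\max(|a|,|c|)^d$. So $\mathcal B_Z\cap\Proj^1(\Q)$ contributes $E_w(\tau)+O(Z^{2/d-k})=E_w(\tau)+o(h^{-k})$.

\emph{The orbit of $\alpha$.} Fix $\gamma\in\cG$ and let $\beta=\gamma^{-1}\alpha$. For large $j$, we have $\beta\in\mathcal B_Z$, and $c_Q(\gamma)=1$ by Lemma~\ref{lem:orbit}. By \eqref{eq:content}, $h^kQ_\beta(\tau)^{-k}$ tends to $(P_{\mathbf x}\circ\gamma)(\tau)^{-k}$. By Lemma~\ref{lem:orbit}, it is also $\ll\|\gamma\|^{-(d-2)k}$, uniformly in $j$. Dominated convergence shows that the orbit contributes $h^{-k}\bigl(\Phi_{\mathbf x}(\tau)+o(1)\bigr)$.

\emph{Remote elements.} We may assume that $d\ge4$. The heights of the remote elements of $\mathcal B_Z$ are $\gg h^2$ and at most $Z^4$. So their contribution is $\ll\sum_TT^{-k}N(T)$, where $T=h^2L$ and $L=1,2,4,\dots$ takes $O(\log h)$ values. By Item~3 of Theorem~\ref{thmC},
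\[
T^{-k}N(T)\ll h^\varepsilon\,T^{2-k}\bigl(h^{1-d}+h^{-2}L^{-1/d}\bigr).
\]
If $k\ge4$, this is $\ll h^{2-2k+\varepsilon}\le h^{-k-2+\varepsilon}$. If $k=2$ and $L\ge h^{1/(3d)}$, it is $\ll h^{-2-1/(3d^2)+\varepsilon}$. If $k=2$ and $L<h^{1/(3d)}$, we use Item~2 instead and get $T^{-2}N(T)\ll h^{-4}L^{3d}\le h^{-3}$. Hence the remote elements contribute $o(h^{-k})$.

This proves the limit formula. It implies that $E_{F_j,k}\to E_w$, so $E_w\in W$. Applying it again gives $\Phi_{\mathbf x}\in W$.
\end{proof}

\subsection{From $\Phi_{\mathbf x}$ to Poincar\'e series}

A sum over all integral matrices is a sum of Hecke operators, as in Zagier's kernel function for the trace formula \cite{Zagier}. We combine this observation with a Fourier expansion in $\mathbf x$.

\begin{proof}[Proof of Theorem~\ref{thmB}]
We already know that $E_w\in W$, so it remains to show that $S_w\subseteq W$. Let $m\ge1$, and write $\mathbf x+t=(x_1+t,\dots,x_d+t)$. The group $U$ of upper unitriangular integral matrices acts freely on $\cG$ from the left. By Proposition~\ref{prop:limit}, the space $W$ contains
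\[
\int_0^1\Phi_{\mathbf x+t}(\tau)\,\e(mt)\,dt
=\sum_{\gamma\in U\backslash\cG}j(\gamma,\tau)^{-w}\int_\R\prod_i(\gamma\tau-x_i-t)^{-k}\,\e(mt)\,dt.
\]
We evaluate the inner integral by closing the contour in the upper half plane. If $\det\gamma<0$, then $\operatorname{Im}\gamma\tau<0$ and the integral is zero. If $\det\gamma>0$, it is equal to $c_m(\mathbf x)\,\e(m\gamma\tau)$, where
\[
c_m(\mathbf x)=\oint\prod_i(s+x_i)^{-k}\,\e(ms)\,ds
\]
is an integral over a large circle. The function $c_m$ is continuous on all of $\R^d$, and $c_m(0)=(2\pi i)^wm^{w-1}/(w-1)!$. So we can choose distinct $x_i$ with $c_m(\mathbf x)\ne0$.

Multiplying by $\zeta(w)/c_m(\mathbf x)$ removes the condition that $\gamma$ be primitive. Hence $W$ contains
\[
\Psi_m(\tau)=\sum_{n\ge1}\ \sum_{\substack{\gamma\in\pm U\backslash\Mat_2(\Z)\\\det\gamma=n}}j(\gamma,\tau)^{-w}\,\e(m\gamma\tau).
\]
This double series converges absolutely. Indeed, a bottom row with greatest common divisor $g$ occurs in $g$ classes for each $n$ divisible by $g$, and $\operatorname{Im}\gamma\tau=n\operatorname{Im}\tau/|j(\gamma,\tau)|^2$. So the absolute values of the terms with a given bottom row add up to $O(|j(\gamma,\tau)|^{2-w})$.

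Let $\mathcal P_m\in S_w$ be the $m$-th Poincar\'e series and $T_n$ the $n$-th Hecke operator. The inner sum above is $n^{1-w}T_n\mathcal P_m$. Thus
\[
\Psi_m=\mathcal T\mathcal P_m,\qquad\text{where}\quad\mathcal T=\sum_{n\ge1}n^{1-w}T_n.
\]
The operator $\mathcal T$ multiplies a normalised eigenform $f\in S_w$ by $L(f,w-1)$. This number is non-zero, because $w-1>w/2+1$ lies in the region where the Euler product converges absolutely. So $\mathcal T$ is invertible on $S_w$. As the $\mathcal P_m$ span $S_w$, so do the $\Psi_m$.
\end{proof}

\section{Theorem A: Spanning in weight one}\label{sec:A}

In this section, we prove the following proposition.

\begin{proposition}\label{prop:weightone}
Let $F_0$ be a totally real field of even degree $n$. Then $E_{F_0,2}$ lies in the span of the forms $f_K$, where $K/F$ runs through the unramified CM extensions with $[F:\Q]=2n$.
\end{proposition}

We use the relation between biquadratic fields and pairs of embeddings into a quaternion algebra, which appears in the work of Gross--Zagier \cite{GZ} and Gross \cite{Gross}. For standard facts about quaternion orders, we refer to \cite{Voight}.

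\subsection{Theta series}

Let $K/F$ be an unramified CM extension with $[F:\Q]=d$. Consider pairs $(\fA,c)$, where $\fA$ is a fractional ideal of $K$, the element $c\in F$ is totally positive and $c\,\Nm_{K/F}\fA=\fd_F^{-1}$. An element $z\in K^\times$ defines an isomorphism from $(\fA,c)$ to $(z\fA,c/z\bar z)$. Let $\mathcal C_K$ be the finite set of isomorphism classes of pairs. Each pair has a theta series
\[
\theta_{\fA,c}=\sum_{x\in\fA}q^{\Tr_{F/\Q}(cx\bar x)}.
\]

\begin{lemma}\label{lem:theta}
We have $f_K=\sum_{\mathcal C_K}\theta_{\fA,c}/|\Aut(\fA,c)|$. In particular, $f_K=0$ unless $4\mid d$.
\end{lemma}

\begin{proof}
As $\fd_K=\fd_F\cO_K$, the form $\Tr_{K/\Q}(cx\bar y)$ makes $\fA$ an even unimodular positive definite lattice of rank $2d$. So $\theta_{\fA,c}\in M_d$, and $\mathcal C_K$ is empty unless $4\mid d$.

The group $\Aut(\fA,c)$ consists of the roots of unity of $K$ and acts freely on $\fA\setminus\{0\}$. The map $(\fA,c,x)\mapsto x\fA^{-1}$ identifies the isomorphism classes of triples with $cx\bar x=\nu$ with the integral ideals of relative norm $\nu\fd_F$. So the non-constant terms of the sum are those of \eqref{eq:fK}. A modular form of positive weight is determined by these terms.
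\end{proof}

\subsection{Quaternionic lattices}

From now on, $F_0$ is fixed and implied constants may depend on it. We write $\cO_0$ and $\fd_0$ for its ring of integers and different. As $n$ is even, there is a totally definite quaternion algebra $B$ over $F_0$ that is split at all finite places. We also fix a CM extension $K_1/F_0$ that is ramified at some finite place.

\begin{definition}
A \emph{unimodular lattice} is a projective $\cO_0$-module $\Lambda$ of rank $4$ with a totally positive definite quadratic form $\psi\colon\Lambda\to\fd_0^{-1}$, such that the associated bilinear form identifies $\Lambda$ with $\operatorname{Hom}_{\cO_0}(\Lambda,\fd_0^{-1})$.

For a CM extension $K'/F_0$, a \emph{Hermitian action} of $\cO_{K'}$ on $\Lambda$ is a module structure that extends the one over $\cO_0$ and satisfies $\psi(ax)=a\bar a\,\psi(x)$.
\end{definition}

Let $\mathcal Y$ be the set of isomorphism classes of unimodular lattices with a Hermitian action of $\cO_{K_1}$. It is finite: there are finitely many even unimodular $\Z$-lattices of rank $4n$, and each of them has finitely many endomorphisms of bounded operator norm. For $\Lambda\in\mathcal Y$, put
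\[
\theta_\Lambda=\sum_{x\in\Lambda}q^{\Tr\psi(x)}\in M_{2n}.
\]

\begin{lemma}\label{lem:quaternion}
Let $\Lambda\in\mathcal Y$ and $V=\Lambda\otimes_{\cO_0}F_0$. There is an isometry $(V,\psi)\cong(B,\nrd)$ under which $K_1$ acts by left multiplication. It identifies $\Lambda$ with a lattice of reduced norm $\fd_0^{-1}$ whose left and right orders are maximal.
\end{lemma}

\begin{proof}
The space $V$ is a Hermitian plane over $K_1$. By the Hasse--Minkowski theorem, $\psi$ represents $1$. So $V\cong K_1^2$ with $\psi(a,b)=a\bar a+\lambda b\bar b$ for some $\lambda\succ0$. This is the norm form of the totally definite algebra $B'=K_1\oplus K_1\mathbf j$ with $\mathbf j^2=-\lambda$, on which $K_1$ acts from the left.

Let $v$ be a finite place. After scaling $\psi$, the lattice $\Lambda_v$ is a non-singular quadratic module of rank $4$. By Hensel's lemma, it contains a hyperbolic plane. Hence $B'_v$ is split, and so $B'\cong B$. The space $V_v$ is then hyperbolic, so the scaled $\Lambda_v$ is a sum of two hyperbolic planes. It follows that $\Lambda_v$ is the image of $\Mat_2(\cO_{0,v})$ under a similitude of $B_v$. Thus $\Lambda_v=g\Mat_2(\cO_{0,v})g'$ for some $g,g'\in B_v^\times$, which gives the claim.
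\end{proof}

Conversely, let $R'\subset B$ be a maximal order containing a copy of $\cO_{K_1}$. Every fractional left $R'$-ideal of reduced norm $\fd_0^{-1}$ defines an element of $\mathcal Y$. In particular, $\mathcal Y$ is not empty.

The two orders of $\Lambda$ can be described intrinsically. Let $\mathfrak{su}(V)$ be the space of $K_1$-linear skew-adjoint endomorphisms of $V$ whose trace over $K_1$ is zero. It has dimension $3$ over $F_0$ and consists of the right multiplications by pure quaternions. So the right multiplications by elements of $B$ form the algebra $F_0\oplus\mathfrak{su}(V)$, and the left multiplications form its centraliser. Let $R_\Lambda$ and $R'_\Lambda$ be the maximal orders of these two algebras that preserve $\Lambda$.

\begin{lemma}\label{lem:mass}
The sum $\sum_{\Lambda\in\mathcal Y}\theta_\Lambda/|\Aut\Lambda|$ is a non-zero multiple of $E_{F_0,2}$.
\end{lemma}

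\begin{proof}
Let $\nu\in\fd_0^{-1}$ be totally positive. Consider a pair $(\Lambda,x)$ with $x\in\Lambda$ and $\psi(x)=\nu$. The map $b\mapsto bx$ identifies $R'_\Lambda\otimes F_0$ with $V$, and $\nu\cdot\nrd$ with $\psi$. Under this map, $\Lambda$ corresponds to a fractional left ideal $J\supseteq R'_\Lambda$ of reduced norm $(\nu\fd_0)^{-1}$.

This gives an equivalence from the groupoid of pairs $(\Lambda,x)$ to the groupoid of triples $(R',\iota,J)$. Here $R'$ is a maximal order in an algebra isomorphic to $B$, the map $\iota\colon\cO_{K_1}\to R'$ is an embedding over $\cO_0$, and $J$ is as above. The inverse sends a triple to the lattice $(J,\nu\cdot\nrd)$ with the vector $1$.

As $B$ is split at all finite places, each $R'$ has exactly $\sigma_1(\nu\fd_0)$ such ideals $J$. Therefore
\[
\sum_{\Lambda\in\mathcal Y}\frac{\#\{x\in\Lambda\mid\psi(x)=\nu\}}{|\Aut\Lambda|}
=\sigma_1(\nu\fd_0)\sum_{(R',\iota)}\frac1{|\Aut(R',\iota)|}.
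\]
The last sum is positive and independent of $\nu$. Comparing non-constant terms with \eqref{eq:EFk} proves the lemma.
\end{proof}

\subsection{Averaging over biquadratic extensions}

Let $\mathcal D$ be the set of totally positive $\Delta\in-1+4\cO_0$ such that the ideal $(\Delta)$ is squarefree and prime to the discriminant of $K_1/F_0$. For $\Delta\in\mathcal D$, let
\[
K_2=F_0(\sqrt{-\Delta})\qquad\text{and}\qquad K_\Delta=K_1K_2.
\]
The extension $K_2/F_0$ has discriminant $(\Delta)$, and $\cO_{K_2}=\cO_0[(1+\sqrt{-\Delta})/2]$. As the discriminants of $K_1$ and $K_2$ are coprime, we have $K_1\ne K_2$ and $\cO_{K_\Delta}=\cO_{K_1}\otimes_{\cO_0}\cO_{K_2}$.

The maximal totally real subfield $F$ of $K_\Delta$ has degree $2n$. Every finite place of $F_0$ is unramified in $K_1$ or in $K_2$, and $K_\Delta=FK_1=FK_2$. So $K_\Delta/F$ is an unramified CM extension. For $\Lambda\in\mathcal Y$, put
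\[
e_\Lambda(\Delta)=\#\{x\in R_\Lambda\mid\trd x=1,\ \nrd(2x-1)=\Delta\}.
\]
This is the number of embeddings of $\cO_{K_2}$ into $R_\Lambda$ over $\cO_0$.

\begin{lemma}\label{lem:biquadratic}
For $\Delta\in\mathcal D$, we have $f_{K_\Delta}=\sum_{\Lambda\in\mathcal Y}e_\Lambda(\Delta)\,\theta_\Lambda/|\Aut\Lambda|$.
\end{lemma}

\begin{proof}
Write $K=K_\Delta$. A pair $(\fA,c)\in\mathcal C_K$ gives a unimodular lattice, namely $\fA$ with the form $\psi(x)=\Tr_{F/F_0}(cx\bar x)$. It carries commuting Hermitian actions of $\cO_{K_1}$ and $\cO_{K_2}$.

Conversely, a unimodular lattice with two such actions is an $\cO_K$-module of rank one, and hence isomorphic to a fractional ideal $\fA$. The adjoint of each element of $K$ is its complex conjugate. So the bilinear form is $\Tr_{K/F_0}(cx\bar y)$ for some $c\in F$. Definiteness means that $c\succ0$, and unimodularity means that $c\,\Nm_{K/F}\fA=\fd_F^{-1}$. This correspondence preserves theta series and automorphism groups.

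Now fix $\Lambda\in\mathcal Y$ and a Hermitian action of $\cO_{K_2}$ that commutes with that of $\cO_{K_1}$. Then $\sqrt{-\Delta}$ acts by a $K_1$-linear skew-adjoint map. We write this map as $a+b$, where $a\in K_1$ satisfies $\bar a=-a$ and $b\in\mathfrak{su}(V)$. The elements $a^2$, $b^2$ and $(a+b)^2$ lie in $F_0$, and hence so does $ab$. As $ab$ has trace zero over $K_1$, it vanishes. If $b=0$, then $K_2=K_1$, which is false. So $a=0$, and the action is given by an embedding $\cO_{K_2}\to R_\Lambda$. Conversely, every embedding gives such an action.

The claim now follows from Lemma~\ref{lem:theta} and the orbit-stabiliser formula.
\end{proof}

\begin{lemma}\label{lem:sieve}
There is a constant $\kappa>0$, independent of $\Lambda\in\mathcal Y$, such that
\[
\sum_{\Delta\in\mathcal D,\ \Tr\Delta\le X}e_\Lambda(\Delta)\sim\kappa X^{3n/2}\qquad\text{as }X\to\infty.
\]
\end{lemma}

\begin{proof}
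The elements $x\in R_\Lambda$ of reduced trace $1$ form a coset of a $\Z$-lattice of rank $3n$. For these, $\Delta(x)=\nrd(2x-1)=4\nrd(x)-1$ is totally positive. We count the points of this coset in the ball $\Tr\Delta(x)\le X$ that satisfy one congruence condition at each prime $\fp$. The condition is $\fp\nmid\Delta(x)$ if $\fp$ ramifies in $K_1$, and $\fp^2\nmid\Delta(x)$ otherwise.

Every completion of $R_\Lambda$ is isomorphic to $\Mat_2(\cO_{0,\fp})$. So the covolume of the lattice and the local densities do not depend on $\Lambda$. Each local density is positive, because $x=\operatorname{diag}(1,0)$ gives $\Delta(x)=-1$. For odd $\fp$, the element $2x-1$ runs through all matrices of trace zero, and the determinant is a non-singular ternary form on these. Hence the condition $\fp^2\mid\Delta(x)$ has density $O(\Nm\fp^{-2})$, and the product of the local densities is positive.

It remains to show that large primes can be ignored. Suppose first that $\Nm\fp\le X^{n/4}$. Multiplying the lattice by $\fp^2$ gives a lattice with covering radius $\ll\Nm\fp^{2/n}\le X^{1/2}$. So the ball contains $\ll X^{3n/2}\Nm\fp^{-2}$ points with $\fp^2\mid\Delta(x)$. The primes with $Y<\Nm\fp\le X^{n/4}$ therefore exclude $\ll X^{3n/2}/Y$ points.

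Now suppose that $\Nm\fp>X^{n/4}$. There are $\ll X^n\Nm\fp^{-2}$ totally positive elements of $\fp^2$ of trace at most $X$. A totally definite ternary form takes each of these values $\ll X^{n/2+\varepsilon}$ times. To see this, diagonalise the form over $F_0$, fix one coordinate and apply the divisor bound to the remaining binary form. So these primes exclude $\ll X^{3n/2-n/4+\varepsilon}$ points in total.

Letting first $X$ and then $Y$ tend to infinity proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:weightone}]
By Lemmas~\ref{lem:biquadratic} and \ref{lem:sieve},
\[
X^{-3n/2}\sum_{\Delta\in\mathcal D,\ \Tr\Delta\le X}f_{K_\Delta}\ \longrightarrow\ \kappa\sum_{\Lambda\in\mathcal Y}\frac{\theta_\Lambda}{|\Aut\Lambda|}.
\]
By Lemma~\ref{lem:mass}, the limit is a non-zero multiple of $E_{F_0,2}$. The span of the $f_K$ is a subspace of the finite-dimensional space $M_{2n}$, so it contains this limit.
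\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Let $n=d/2$, which is even. By Proposition~\ref{prop:weightone}, the span of the $f_K$ contains $E_{F_0,2}$ for every totally real field $F_0$ of degree $n$. If $n\ge4$, these forms span $M_d$ by Theorem~\ref{thmB}. If $n=2$, they span $M_4$ because this space is one-dimensional.
\end{proof}

\appendix
\section{A field whose restrictions do not span}\label{sec:counter}

\begin{proposition}
Let $F$ be the maximal real subfield of $\Q(\zeta_{15015})$. No totally positive element of $\fd_F^{-1}$ has trace $1$. Consequently, \cite[Conjecture~1]{BL} fails for $F$.
\end{proposition}

\begin{proof}
We have $15015=3\cdot5\cdot7\cdot11\cdot13$, so $F$ has degree $d=2880$. The root discriminant of $F$ is at most that of the cyclotomic field. Hence
\[
D_F^{1/d}\le3^{1/2}\,5^{3/4}\,7^{5/6}\,11^{9/10}\,13^{11/12}<1.74\cdot3.35\cdot5.07\cdot8.66\cdot10.5<2700.
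\]
Let $\nu\in\fd_F^{-1}$ be totally positive. The inequality of arithmetic and geometric means gives
\[
\Tr\nu\ge d\,\Nm(\nu)^{1/d}\ge d\,D_F^{-1/d}>1.
\]
The Fourier expansion of a Hilbert modular form for $\SL_2(\cO_F)$ is supported on $0$ and the totally positive elements of $\fd_F^{-1}$. So the coefficient of $q$ vanishes in the diagonal restriction of every such form, and in particular in that of every theta series considered in \cite{BL}. But the coefficient of $q$ in $E_w$ is non-zero for every even $w\ge4$.
\end{proof}

\end{document}
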